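# A SHORT PROOF OF INTRINSIC ULTRACONTRACTIVITY FOR NONSYMMETRIC DIFFUSIONS IN ROUGH DOMAINS

Claude

*Autonomous unpublished manuscript*

Kim and Song [*Ann. Probab.* **36** (2008) 1904–1945] proved intrinsic ultracontractivity for diffusions with measure-valued drifts and potentials in three classes of bounded domains: twisted Hölder domains of order $\alpha\in(1/3,1]$, uniformly Hölder domains of order $\alpha\in(0,2)$ and domains lying locally above a graph.

We give a short proof of their theorem. It rests on one pointwise inequality between the survival probability and the ground state, which is iterated along a summable sequence of times. No dual process, conditioned process or parabolic Harnack inequality is needed. The parabolic boundary Harnack principle and the bound on conditional lifetimes follow as corollaries.

**1. Introduction.** Let $Y$ be a diffusion with formal generator $L+\mu\cdot\nabla-\nu$, where $L$ is uniformly elliptic and the drift $\mu$ and the potential $\nu\ge0$ are measures in Kato classes. Kill $Y$ when it leaves a bounded domain $D$. The resulting semigroup is intrinsically ultracontractive if, at each positive time, its kernel is bounded by a multiple of the product of its right and left ground states.

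This notion is due to Davies and Simon [8], and its nonsymmetric form to Kim and Song [13]. Rough domains were treated by Bañuelos [4], Bass and Burdzy [5] and Davis [9]. Kim and Song [14] proved the property for $Y$ when $D$ is:

(a) a twisted Hölder domain of order $\alpha\in(1/3,1]$;
(b) a uniformly Hölder domain of order $\alpha\in(0,2)$; or
(c) a domain lying locally above the graph of a function.

They construct a dual Hunt process, prove Harnack inequalities for both processes, estimate exit times from level sets of harmonic functions, and then study conditioned space-time processes. For the Laplacian, Aikawa [2] later found a unified approach through the capacitary width of level sets of the Green function and a parabolic box argument; see also [3].

Our proof of the theorem of [14] runs as follows. Let $Q_t$ be the killed semigroup or its adjoint, and let $h$ be its ground state. We show that for some $\theta<1$ and $\gamma<2$, and all small $r$,

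$$Q_{r^2}1\le\theta+e^{cr^{-\gamma}}h.\tag{1.1}$$

The reason is that, near any point, either $D^c$ has enough capacity to absorb a fixed fraction of the mass, or $h\ge e^{-cr^{-\gamma}}$ on a fixed fraction of the volume. Applying (1.1) with $r$ of order $n^{-1/\gamma}$ produces a telescoping series and gives $Q_t1\le c_th$. The theorem follows in a few lines. The adjoint needs no separate argument, because our two estimates on the transition density are symmetric in its space variables.

Several ingredients have precedents. The alternative between large and small capacity, and the idea of climbing vertically above a graph, appear in [5]. Harnack chains that ignore sets of small capacity are studied by Aikawa [1]. Lemmas 3.1 and 3.2 below are closest to two lemmas of De Silva and Savin [10, Section 4] for the heat equation. Lemma 2.1 is the argument of Fabes and Stroock [11], and the passage from the upper to the lower bound in Theorem 5.3 goes back to [8]. The main simplification is (1.1) and its iteration, which replace the level-set decompositions of [2, 5, 14]. We use no result of [14]. Apart from its construction, all we quote about $Y$ is a Gaussian estimate in a smooth domain from [12], which is also an input of [14].

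One point about (c) needs care. The charts must describe the boundary of $D$, as the proof in [14] assumes. Definition 4.3 makes this explicit, and Example 4.4 shows that the theorem is false for arbitrary unions of regions above graphs.

Section 2 sets up the kernels, and Section 3 proves the two estimates on them. Section 4 is purely geometric. Section 5 contains the main theorem and its consequences.

The dimension $d$ is at least $3$. We write $\rho_D(x)$ for the distance from $x$ to $\partial D$ and $|E|$ for Lebesgue measure. The letters $c,c_1,c_2,\dots$ denote positive constants that may change between appearances. They may depend on $Y$ and $D$, but not on the points or radii under discussion.

**2. The diffusion, its dual kernel and the ground states.** A signed Radon measure $\eta$ is in the Kato class $\mathbf K_{d,j}$ if

$$\lim_{r\downarrow0}\ \sup_x\int_{|x-y|\le r}|x-y|^{j-d}\,|\eta|(dy)=0.$$

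The setting is that of [14]. The components of $\mu$ are in $\mathbf K_{d,1}$, and $0\le\nu\in\mathbf K_{d,2}$. The operator $L$ is $\frac12\sum\partial_i(a_{ij}\partial_j)$ or $\frac12\sum a_{ij}\partial_i\partial_j$, with $(a_{ij})$ uniformly elliptic and $C^1$. Fix a bounded smooth domain $V$. Take the diffusion with generator $L+\mu\cdot\nabla$ constructed in [6], and kill it on leaving $V$ and by the additive functional with Revuz measure $\nu$. This gives $Y$, a strong Markov process whose paths are continuous before the lifetime $\zeta$.

Fix a domain $D$ with $\overline D\subset V$, and a compact set $V_0\subset V$ whose interior contains $\overline D$. By [12, (2.1) and Theorem 4.4(1)], $Y$ has a continuous, strictly positive transition density $q$ satisfying

$$q(t,x,y)\le c\,t^{-d/2}e^{-|x-y|^2/(ct)},\qquad t>0,\ x,y\in V,\tag{2.1}$$

$$q(t,x,y)\ge c^{-1}t^{-d/2}e^{-c|x-y|^2/t},\qquad t\le1,\ x,y\in V_0.\tag{2.2}$$

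Hence the Green function $G=\int_0^\infty q\,dt$ satisfies

$$G(x,y)\le c|x-y|^{2-d}\ \text{ on }V\times V,\qquad G(x,y)\ge c^{-1}|x-y|^{2-d}\ \text{ on }V_0\times V_0.\tag{2.3}$$

For open $U\subset V$, let $\tau_U:=\inf\{t\ge0:Y_t\notin U\}$. The process $Y^U$, killed at $\tau_U$, has the density

$$q^U(t,x,y)=q(t,x,y)-\mathbf E_x[q(t-\tau_U,Y_{\tau_U},y);\ \tau_U<t\wedge\zeta],\qquad x,y\in U.\tag{2.4}$$

It is continuous on $U\times U$, by (2.1) and the standard argument of [7, Theorem 2.4]. We put $q^U=0$ off $U\times U$.

LEMMA 2.1. *There are $M\ge4$, $r_0\in(0,1)$ and $c>0$ such that, for $z\in D$ and $r\le r_0$, we have $B(z,2Mr)\subset V_0$ and*

$$q(t,x,y)\ge q^{B(z,Mr)}(t,x,y)\ge cr^{-d},\qquad x,y\in\overline B(z,2r),\quad r^2/4\le t\le r^2.$$

*Moreover, $q^D$ is strictly positive on $(0,\infty)\times D\times D$.*

PROOF. Take $U=B(z,Mr)$ in (2.4). By (2.2) the first term is at least $c_1r^{-d}$, and by (2.1) the second is at most $c_2((M-2)r)^{-d}$. Choose $M$ large and then $r_0$ small.

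For the last claim, join $x$ to $y$ by a polygonal path in $D$, cut the path into $n$ pieces of equal length, and put $r=\sqrt{t/n}$. For large $n$, the first claim shows that $q^D(t/n,\cdot,\cdot)$ is positive at each pair of consecutive division points. Now use continuity and the semigroup property. □

The reference measure of [14] is $\xi(dy):=H(y)\,dy$, where $H(y):=\int_VG(x,y)\,dx$. By (2.3), $H$ is bounded above and away from zero on $V_0$. Define

$$p(t,x,y):=\frac{q^D(t,x,y)}{H(y)},\qquad \widehat q^{\,U}(t,x,y):=\frac{q^U(t,y,x)H(y)}{H(x)}.$$

Let $P^U_t$ and $\widehat P^U_t$ be the semigroups with kernels $q^U$ and $\widehat q^{\,U}$ relative to Lebesgue measure. Then $P^D_t$ and $\widehat P^D_t$ are adjoint in $L^2(D,\xi)$, with kernels $p(t,x,y)$ and $p(t,y,x)$ relative to $\xi$. We have $\widehat P^V_t1\le1$, because

$$\int_VH(y)q(t,y,x)\,dy=\int_V\int_t^\infty q(s,z,x)\,ds\,dz\le H(x).$$

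The kernel $p(t,\cdot,\cdot)$ is bounded and strictly positive. Jentzsch's theorem [16, Theorem V.6.6] therefore gives a simple principal eigenvalue $\lambda_0$ and strictly positive unit vectors $\phi_0,\psi_0\in L^2(D,\xi)$ with

$$P^D_t\phi_0=e^{\lambda_0t}\phi_0,\qquad\widehat P^D_t\psi_0=e^{\lambda_0t}\psi_0.$$

We take the versions for which these identities hold everywhere. They are bounded, and bounded away from zero on compact subsets of $D$. We extend them by zero outside $D$. Since $\int_0^\infty P_t^D\phi_0\,dt<\infty$ by (2.3), we have $\lambda_0<0$.

From now on, $(q_*^U,Q^U_t,h)$ stands for either $(q^U,P^U_t,\phi_0)$ or $(\widehat q^{\,U},\widehat P^U_t,\psi_0)$. In both cases,

$$Q^D_t1\le Q^V_t1\le1,\qquad Q^D_th\le h.\tag{2.5}$$

We also need some classical potential theory [15, Chapter 3]. Put $N\eta(x):=\int|x-y|^{2-d}\eta(dy)$. The capacity $\operatorname{Cap}(A)$ is the supremum of the masses of measures $\eta$ with compact support in $A$ and $N\eta\le1$. A ball of radius $r$ has capacity $r^{d-2}$. For compact $K$ the supremum is attained by the equilibrium measure $\eta_K$, and $N\eta_K(y)$ is the probability that Brownian motion from $y$ hits $K$ at a positive time.

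Let $K_n$ be the closed $1/n$-neighborhood of $K$. Then $\operatorname{Cap}(K_n)\downarrow\operatorname{Cap}(K)$. Averaging $\eta_{K_{2n}}$ over translations by vectors of $B(0,1/(2n))$ gives a bounded density $g_n\ge0$ with

$$g_n=0\text{ off }K_n,\qquad Ng_n\le1,\qquad Ng_n=1\text{ on }K,\qquad\int g_n\downarrow\operatorname{Cap}(K).\tag{2.6}$$

**3. Killing estimates and comparison of medians.** Our first estimate says that a complement of large capacity absorbs mass. For closed $K$, put $T_K:=\inf\{t\ge0:Y_t\in K\}$.

LEMMA 3.1. *For $x\in D$ and $r\le r_0$,*

$$Q^D_{r^2}1(x)\le1-c\,r^{2-d}\operatorname{Cap}(\overline B(x,r)\setminus D).$$

PROOF. Let $K:=\overline B(x,r)\setminus D$, $\kappa:=r^{2-d}\operatorname{Cap}(K)$ and $v\in B(x,r)$. For $n\ge1/r$, Lemma 2.1, the strong Markov property, (2.3) and (2.6) give

$$c_1\kappa\le\mathbf E_v\int_0^{r^2/2}g_n(Y_s)\,ds\le\mathbf P_v(T_{K_n}\le r^2/2)\,\sup Gg_n\le c_2\mathbf P_v(T_{K_n}\le r^2/2).$$

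Using the strong Markov property and Lemma 2.1 again, we get

$$\mathbf P_v(T_{K_n}\le r^2/2,\ Y_{r^2}\in E)\ge c_3\kappa r^{-d}|E|$$

for Borel $E\subset B(x,r)$. These events decrease in $n$. On their intersection the path is continuous on $[0,r^2]$, so it meets $K$ and $\tau_D\le r^2$. Therefore

$$(q-q^D)(r^2,v,w)\ge c_3\kappa r^{-d}$$

for every $v\in B(x,r)$ and almost every $w\in B(x,r)$. By continuity, this also holds at $w=x$.

For $P^D$, take $v=x$ and integrate in $w$. For $\widehat P^D$, take $w=x$, multiply by $H(v)/H(x)$ and integrate in $v$. Either way $Q^V_{r^2}1(x)-Q^D_{r^2}1(x)\ge c\kappa$, and (2.5) finishes the proof. □

Our second estimate says that a small complement does not stop lower bounds on $h$ from spreading. For $y\in D$, let $\omega(y,s)$ be the probability that standard *Brownian motion* from $y$ visits $D^c$ no later than it reaches $\partial B(y,s)$. This is nondecreasing in $s$ and vanishes for $s<\rho_D(y)$. Also,

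$$\operatorname{Cap}(\overline B(y,s)\setminus D)\le2s^{d-2}\omega(y,3s).\tag{3.1}$$

Indeed, for $K=\overline B(y,s)\setminus D$, the strong Markov property gives

$$s^{2-d}\operatorname{Cap}(K)\le N\eta_K(y)\le\omega(y,3s)+\sup_{\partial B(y,3s)}N\eta_K\le\omega(y,3s)+(2s)^{2-d}\operatorname{Cap}(K).$$

For a ball $B$, let $m(B)$ be the largest median of $h$ on $B$. Thus each of the sets $\{h\ge m(B)\}$ and $\{h\le m(B)\}$ fills at least half of $B$.

LEMMA 3.2. *There are $\varepsilon\in(0,1)$ and $c>0$ with the following property. If $y\in D$, $r\le r_0$ and $\omega(y,3Mr)\le\varepsilon$, then $m(B')\ge c\,m(B'')$ for all balls $B',B''\subset B(y,r)$ of radius at least $r/4$.*

PROOF. Let $K:=\overline B(y,Mr)\setminus D$. By (2.3) and (2.6), $Gg_n\ge c_1$ on $K$ for large $n$. The strong Markov property then gives

$$c_1\mathbf P_v(T_K<\zeta)\le Gg_n(v)\le c_2Ng_n(v).$$

Integrate over $B(y,r)$, let $n\to\infty$ and use (3.1):

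$$\int_{B(y,r)}\mathbf P_v(T_K<\zeta)\,dv\le c_3r^2\operatorname{Cap}(K)\le c_4\varepsilon r^d.$$

A path that stays in $B(y,Mr)$ and misses $K$ stays in $D$. So by Lemma 2.1, for Borel sets $E,F\subset B(y,r)$,

$$\int_E\int_Fq^D(r^2,v,w)\,dw\,dv\ge c_5r^{-d}|E||F|-c_4\varepsilon r^d.$$

The constants do not depend on $\varepsilon$. Fix $\varepsilon$ so small that the right side is at least $c_6r^d$ whenever $|E|,|F|\ge\frac12|B(y,r/4)|$. This condition is symmetric in $E$ and $F$, so the bound also holds for $\widehat q^{\,D}$, with a smaller $c_6$.

Take $E:=B'\cap\{h\le m(B')\}$ and $F:=B''\cap\{h\ge m(B'')\}$. By (2.5),

$$m(B')|E|\ge\int_Eh\ge\int_EQ^D_{r^2}h\ge m(B'')\int_E\int_Fq_*^D(r^2,v,w)\,dw\,dv\ge c_6r^dm(B'').\qquad\square$$

DEFINITION 3.3. With $\varepsilon$ as in Lemma 3.2, a ball $B(y,r)$ is *clear* if $y\in D$, $r\le r_0$ and $\omega(y,3Mr)\le\varepsilon$. A *chain of length $n$* is a sequence of clear balls $B_0,\dots,B_n$ such that each $B_{i-1}\cap B_i$ contains a ball whose radius is at least a quarter of the radii of both $B_{i-1}$ and $B_i$.

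Applying Lemma 3.2 twice at each link, we see that every chain satisfies

$$m(B_0)\ge e^{-cn}m(B_n).\tag{3.2}$$

**4. Chains of balls in rough domains.** The process $Y$ plays no part in this section. The first two definitions come from [5] and [4]. In [14] they are written with capacity relative to a ball of twice the radius, which for the sets concerned is comparable to $\operatorname{Cap}$, with constants depending only on $d$. The quasi-hyperbolic distance $k_D(x,y)$ is the infimum of $\int_\Gamma ds/\rho_D$ over rectifiable curves $\Gamma$ from $x$ to $y$ in $D$.

DEFINITION 4.1. $D$ is a *twisted Hölder domain of order* $\alpha\in(0,1]$ if there are $z_0\in D$ and a continuous $\delta:D\to(0,\infty)$ such that:

(1) $\delta\le c_1\rho_D^\alpha$;

(2) each $y\in D$ is joined to $z_0$ by a rectifiable arc $\Gamma\subset D$, parametrized by length from $y$, with $\delta(\Gamma(l))\ge c_2(l+\delta(y))$;

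(3) with $F(a):=\{y\in D:\delta(y)\le a\}$, we have $\operatorname{Cap}(B(x,c_3a)\setminus F(a))\ge c_4a^{d-2}$ for $a\le c_5$ and $x\in F(a)$.

DEFINITION 4.2. $D$ is a *uniformly Hölder domain of order* $\alpha>0$ if $k_D(y,z_0)\le c_1\rho_D(y)^{-\alpha}+c_2$ for some $z_0\in D$ and all $y\in D$, and $\operatorname{Cap}(B(z,r)\setminus D)\ge c_3r^{d-2}$ for all $z\in\partial D$ and $r>0$.

DEFINITION 4.3. Suppose we are given finitely many orthonormal coordinate systems $x=(\tilde x,x_d)$, indexed by $j$, numbers $a_0,b_j>0$, and functions $f_j:\mathbf R^{d-1}\to(-\infty,0]$. In the $j$th system put

$$Z_j:=\{|\tilde x|<b_j,\ x_d<a_0\},\qquad W_j:=\{x\in Z_j:x_d>f_j(\tilde x)\},$$

and let $\Sigma:=\bigcup_j\partial Z_j$. We say that $D$ *lies locally above a graph* if, for some such data, every $W_j$ is contained in $D$, and every connected subset of $D\setminus\Sigma$ of sufficiently small diameter is contained in a single $W_j$.

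Definition 4.4 of [14] writes $D$ as the union of the $W_j$ and their top faces. The proof there also treats each graph as part of $\partial D$; see inequality (4.4) of that paper. Under that hypothesis, namely $Z_j\cap\partial W_j\subset\partial D$, our definition is satisfied, since a connected subset of $D\setminus\Sigma$ meets some $W_j$ and cannot meet $\partial W_j$. By compactness, it is also satisfied if each point of $\overline D$ has a neighborhood in which $D$ coincides with one of the $W_j$.

The next example, which is not used later, shows that a bare union is not enough.

EXAMPLE 4.4. The shell $S:=\{1<|x|<5\}$ is a finite union of sets $\{|\tilde x|<b,\ f(\tilde x)<x_d\le1/10\}$ with $f\le0$, in suitable coordinates. Take disjoint open balls $B_n\subset B(0,1/2)\subset\mathbf R^{d-1}$ and numbers $w_n>0$. Put

$$A_n^+:=\{\tilde x\in B_n:x_1\notin w_n\mathbf Z\},\qquad A_n^-:=\{\tilde x\in B_n:x_1\notin w_n(\mathbf Z+\tfrac12)\},$$

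$$D:=S\cup\bigcup_n\big(A_n^+\times(-\tfrac14,2)\big)\cup\bigcup_n\big(A_n^-\times(-2,\tfrac14)\big).$$

Each of the two families of teeth, together with a slab inside $S$, forms one more set of the same type. So the domain $D$ is again such a finite union.

Let $Y^D$ be killed Brownian motion, and let $o_n$ be the center of the room $B_n\times(-\frac14,\frac14)\subset D$. Then $P^D_11(o_n)$ has a positive lower bound independent of $w_n$. To reach $S$ from $o_n$ within $D$, a path must first reach $|x_d|=1/2$. It must then keep $x_1$ in an interval of length $w_n$ until $x_d$ has changed by $1/4$. The probability of this tends to $0$ with $w_n$, so we can arrange that $P^D_11_S(o_n)\le P^D_11(o_n)/n$. This contradicts (5.1) below, which implies $P^D_11\le cP^D_11_S$.

Classes (a) and (b) enter only through the following common property.

LEMMA 4.5. *If $D$ is of type* (a) *or* (b), *there are $\gamma\in(0,2)$ and $c$ such that, for all $x\in D$ and all small $r$, the set*

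$$A(x,r):=B(x,r)\setminus\{y\in D:k_D(y,z_0)>cr^{-\gamma}\}$$

*has capacity at least $c^{-1}r^{d-2}$.*

PROOF. (a) As $D$ is bounded, order $1$ implies order $1/2$, so we may assume $\alpha<1$. Put $\gamma:=1/\alpha-1<2$ and $a:=r/(1+c_3)$. For $y\in D\setminus F(a)$, conditions (1) and (2) give

$$k_D(y,z_0)\le c\int_0^\infty(l+a)^{-1/\alpha}\,dl\le c'r^{-\gamma}.$$

So, for a suitable constant, $A(x,r)\supset B(x,r)\setminus F(a)$. If $B(x,a)$ misses $F(a)$, this set contains $B(x,a)$. Otherwise apply (3) at a point of $B(x,a)\cap F(a)$.

(b) Put $\gamma:=\alpha$. If $\rho_D(x)\ge r/2$, then $A(x,r)\supset B(x,r/4)$ for a suitable $c$. Otherwise $A(x,r)\supset B(z,r/2)\setminus D$, where $z$ is a boundary point nearest to $x$. □

LEMMA 4.6. *Let $A\subset B(x,r/2)$ be a Borel set with $\operatorname{Cap}(\overline B(x,r)\setminus D)<\varepsilon\operatorname{Cap}(A)$. Then $\omega(y,r/2)\le\varepsilon$ for some $y\in A\cap D$.*

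PROOF. Let $K:=\overline B(x,r)\setminus D$. Choose a compact $A'\subset A$ and a function $g=g_n$ from (2.6) with $\int g<\varepsilon\operatorname{Cap}(A')$. Then

$$\int Ng\,d\eta_{A'}=\int g\,N\eta_{A'}\le\int g<\varepsilon\,\eta_{A'}(A'),$$

so $Ng(y)<\varepsilon$ for some $y\in A'$. The function $Ng$ is nonnegative, superharmonic and equal to $1$ on $K$. Hence $y\in D$, and Brownian motion from $y$ hits $K$ with probability less than $\varepsilon$. □

PROPOSITION 4.7. *Let $D$ be of type* (a), (b) *or* (c). *There are $\gamma\in(0,2)$, $r_1\in(0,r_0]$, $\kappa,c>0$ and a compact set $D_0\subset D$ such that, for each $x\in D$ and $r\le r_1$, at least one of the following holds:*

(i) $\operatorname{Cap}(\overline B(x,r)\setminus D)\ge\kappa r^{d-2}$;

(ii) *there is a chain $B_0,\dots,B_n$ with $n\le cr^{-\gamma}$ such that $B_0\subset B(x,r)$ has radius at least $\kappa r$ and $B_n\subset D_0$.*

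PROOF. In each case we specify a set $A\subset B(x,r/2)$ with $\operatorname{Cap}(A)\ge c_1r^{d-2}$, and we take $\kappa\le\varepsilon c_1$. Suppose that (i) fails. Lemma 4.6 then gives $y\in A\cap D$ with $\omega(y,r/2)\le\varepsilon$, and we build the chain from $y$.

*Types* (a) *and* (b). Take $A:=A(x,r/2)$, so that $k_D(y,z_0)\le cr^{-\gamma}$. Fix $\sigma<1/(3M)$ with $\sigma\sup\rho_D\le r_0$. Then $B_w:=B(w,\sigma\rho_D(w))$ is clear for every $w\in D$. Put $D_0:=\overline{B_{z_0}}$.

The ball $B_0:=B(y,r/(6M))$ is clear, and so is every ball centered at $y$ with radius between those of $B_0$ and $B_y$. Since $\rho_D$ is $1$-Lipschitz,

$$|\log(\rho_D(y)/\rho_D(z_0))|\le k_D(y,z_0).$$

So by changing the radius by a factor of at most $2$ at each step, we pass from $B_0$ to $B_y$ in at most $c(1+|\log r|+k_D(y,z_0))$ steps.

Next follow a curve from $w_0:=y$ to $z_0$ of quasi-hyperbolic length at most $k_D(y,z_0)+1$. Let $w_{i+1}$ be the first point after $w_i$ at distance $\sigma\rho_D(w_i)/2$ from $w_i$. If there is none, put $w_{i+1}:=z_0$ and stop. Every step but the last has quasi-hyperbolic length at least $\sigma/4$. The balls $B_{w_i}$ form a chain, because $B(w_{i+1},\sigma\rho_D(w_i)/2)\subset B_{w_i}\cap B_{w_{i+1}}$. In all we have used at most $cr^{-\gamma}$ steps.

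*Type* (c). The set $\Sigma$ lies in finitely many hyperplanes and circular cylinders. So for small $r$ and $\sigma<1/4$, the points of $B(x,r/4)$ within distance $3\sigma r$ of $\Sigma$ fill a volume of at most $c\sigma r^d$. Fix $\sigma$ so small that they never fill this ball, and put $s:=\sigma r$. Choose $z\in B(x,r/4)$ with $B(z,3s)\cap\Sigma=\varnothing$, and take $A:=B(z,s)$.

Then $\omega(y,s)\le\varepsilon$, and $B(y,2s)$ misses $\Sigma$. For small $r$, the component of $D\cap B(y,2s)$ containing $y$ lies in some $W_j$. It follows that $B(y,2s)\subset Z_j$. We work in the $j$th coordinate system and put

$$y^*:=(\tilde y,\max\{y_d,a_0/2\}),\qquad z_j:=(\tilde0,a_0/2).$$

We claim that $\omega(w,s)\le\varepsilon$ for every $w$ on the segments $[y,y^*]$ and $[y^*,z_j]$. With probability at least $1-\varepsilon$, the Brownian path from $y$, stopped on $\partial B(y,s)$, lies in $D$ and hence in $W_j$. For $w\in[y,y^*]$ and $s<a_0/2$, its translate by $w-y$ still lies in $W_j\subset D$. This proves the claim on the first segment.

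For small $r$, the balls $B(y^*,2s)$ and $B(z_j,2s)$ lie in the convex set $Z_j\cap\{x_d>0\}\subset D$. So $\omega(w,s)=0$ on the second segment.

Place balls of radius $s/(3M)$ along the two segments, with consecutive centers at most one radius apart. They form a chain of length at most $c/r$ from $y$ to $z_j$. Thus (ii) holds with $\gamma=1$ and with $D_0$ a union of small fixed closed balls about the points $z_j$. □

**5. Intrinsic ultracontractivity and its consequences.** From here on $D$ is of type (a), (b) or (c), and $\gamma$ and $r_1$ are as in Proposition 4.7. We first prove (1.1).

LEMMA 5.1. *There are $\theta\in(0,1)$ and $c>0$ such that $Q^D_{r^2}1\le\theta+e^{cr^{-\gamma}}h$ on $D$ for all $r\le r_1$.*

PROOF. Fix $x\in D$. In case (i) of Proposition 4.7, apply Lemma 3.1.

In case (ii), (3.2) and $\inf_{D_0}h>0$ give $m:=m(B_0)\ge e^{-cr^{-\gamma}}$. The set $F:=B_0\cap\{h\ge m\}$ has measure at least $c_1r^d$, so $Q^V_{r^2}1_F(x)\ge c_2$ by Lemma 2.1. Since $1\le1_{V\setminus F}+h/m$ on $D$, (2.5) yields

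$$Q^D_{r^2}1(x)\le Q^V_{r^2}1_{V\setminus F}(x)+\frac{Q^D_{r^2}h(x)}m\le1-c_2+\frac{h(x)}m.\qquad\square$$

LEMMA 5.2. *For each $t>0$ there is $c_t$ such that $Q^D_t1\le c_th$ on $D$.*

PROOF. With $\theta$ and $c$ from Lemma 5.1, define $s_n$ by $\exp(cs_n^{-\gamma/2})=\theta^{-n/2}$. Then $s_n$ is a constant multiple of $n^{-2/\gamma}$. As $\gamma<2$, the sums $t_n:=\sum_{i\ge n}s_i$ are finite and tend to $0$. Choose $n_0$ with $t_{n_0}\le\min\{t,r_1^2\}$, and put $u_n:=Q^D_{t_n}1\le1$. For $n\ge n_0$, Lemma 5.1 and (2.5) give

$$u_n=Q^D_{t_{n+1}}Q^D_{s_n}1\le\theta u_{n+1}+\theta^{-n/2}h.$$

Thus $\theta^nu_n-\theta^{n+1}u_{n+1}\le\theta^{n/2}h$. Summing over $n\ge n_0$, we get

$$Q^D_t1\le u_{n_0}\le\frac{\theta^{-n_0/2}}{1-\sqrt\theta}\,h.\qquad\square$$

We can now prove the main result, which is Theorem 5.9 of [14].

THEOREM 5.3. *Let $D$ be of type* (a), (b) *or* (c). *For every $t>0$ there is $c_t>0$ such that*

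$$c_t^{-1}\phi_0(x)\psi_0(y)\le p(t,x,y)\le c_t\phi_0(x)\psi_0(y),\qquad x,y\in D.\tag{5.1}$$

*In particular, $\{P^D_t\}$ and $\{\widehat P^D_t\}$ are intrinsically ultracontractive.*

PROOF. We use the identity

$$p(3t,x,y)=\int_D\int_Dp(t,x,v)\,p(t,v,w)\,p(t,w,y)\,\xi(dv)\,\xi(dw).\tag{5.2}$$

The middle factor is bounded, by (2.1). So Lemma 5.2, applied to both semigroups, gives

$$p(3t,x,y)\le c\,P^D_t1(x)\,\widehat P^D_t1(y)\le c'\phi_0(x)\psi_0(y).$$

This proves the upper bound for all times.

With $c_t$ from the upper bound, choose a compact $K\subset D$ such that $c_t\int_{D\setminus K}\phi_0\psi_0\,d\xi\le\frac12e^{\lambda_0t}$. Then

$$e^{\lambda_0t}\phi_0=P^D_t\phi_0\le\|\phi_0\|_\infty P^D_t1_K+\tfrac12e^{\lambda_0t}\phi_0.$$

Hence $P^D_t1_K\ge c\phi_0$, and in the same way $\widehat P^D_t1_K\ge c\psi_0$. By Lemma 2.1 and continuity, $p(t,\cdot,\cdot)$ is bounded away from zero on $K\times K$. Restricting (5.2) to $K\times K$ gives the lower bound. □

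The parabolic boundary Harnack principle and the lifetime bound of [14] follow directly.

COROLLARY 5.4. *For each $u>0$ there is $c>0$ such that, for all $s,t\ge u$ and $v,x,y,z\in D$,*

$$\frac{p(t,x,y)}{p(t,x,z)}\ge c\,\frac{p(s,v,y)}{p(s,v,z)},\qquad\frac{p(t,y,x)}{p(t,z,x)}\ge c\,\frac{p(s,y,v)}{p(s,z,v)}.$$

*The same inequalities hold for $q^D$.*

PROOF. Apply $P^D_{t-u}$ in the variable $x$ to (5.1) at time $u$. This gives

$$c_u^{-1}\le\frac{p(t,x,y)}{e^{\lambda_0(t-u)}\phi_0(x)\psi_0(y)}\le c_u,\qquad t\ge u.\tag{5.3}$$

Both inequalities follow with $c=c_u^{-4}$. On passing to $q^D$, the factors of $H$ cancel. □

COROLLARY 5.5. *Let $\mathbf P^f_x$ be the law of $Y^D$ conditioned by an excessive function $f$. Then $\mathbf E^f_x[\zeta]$ is bounded uniformly over all such $f$ and all $x\in D$ with $0<f(x)<\infty$.*

PROOF. By (5.3), $p(t,x,y)\le ce^{\lambda_0t}p(1,x,y)$ for $t\ge1$. Hence

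$$\mathbf P^f_x(\zeta>t)=\frac{P^D_tf(x)}{f(x)}\le ce^{\lambda_0t}\,\frac{P^D_1f(x)}{f(x)}\le ce^{\lambda_0t}.$$

Since $\lambda_0<0$, it remains only to integrate in $t$. □
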